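\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Pol}{\mathrm{Pol}}
\newcommand{\aut}{\mathrm{aut}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Sl}{\mathrm{sl}}
\newcommand{\bbR}{\mathbf{R}}
\newcommand{\bbC}{\mathbf{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\p}{\partial}
\newcommand{\pf}[1]{\noindent{\bf Proof of #1.}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Rigidity of Quantization Maps}
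\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a connected manifold of dimension $n$ endowed with a quantization
map from symbols to differential operators. No geometric structure is given in
advance. We prove that the Lie algebra of symmetries of this map is
finite-dimensional whenever it is transitive. If the map uses the least possible
number of derivatives, its symmetries are determined by their $2$-jets and span
a space of dimension at most $n^2+2n$. Equality forces a flat projective
structure for which the map is equivariant. We also prove that a compact complex
manifold with ample canonical bundle has a holomorphic quantization map if and
only if its universal cover is a bounded symmetric domain.
\end{abstract}

\section{Introduction}

Equivariant quantization compares the space $\cD_{\lambda,\mu}(M)$ of
differential operators from $\lambda$-densities to $\mu$-densities with the
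space $\Pol_\delta(T^*M)$ of their symbols, $\delta=\mu-\lambda$. A quantization
map is a local linear bijection
\begin{equation}\label{Q}
Q:\Pol_\delta(T^*M)\longrightarrow\cD_{\lambda,\mu}(M)
\end{equation}
compatible with the principal symbol. Such a map never commutes with all vector
fields, so one asks it to respect a chosen geometry.

The existence problem has been solved for several geometries. The flat
projective case is treated in \cite{lo,lec}, and the flat conformal case in
\cite{dlo}. Bouarroudj \cite{bou} quantized second-order symbols on any manifold
with a projective class of connections, and Bordemann \cite{bor} did so in every
order. The geometries modelled on Hermitian symmetric spaces are treated in
\cite{bm2,cs}.

These works do not say which other symmetries a quantization map could have.
The usual explanation for the choice of the projective and conformal algebras is
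their maximality among Lie algebras of polynomial vector fields
\cite{dlo2,bm1}. But maximality only concerns the algebras which contain them.
Already in the plane there are transitive Lie algebras of arbitrarily large
dimension, finite or infinite, which contain neither.

We study here the converse problem: the map (\ref{Q}) is given, and the geometry
is unknown. We obtain three results.

1. A transitive Lie algebra which preserves a quantization map is
finite-dimensional (Theorem \ref{finite}).

2. A quantization map of minimal order (see Section \ref{order}) is a rigid
geometric structure. It has at most $n^2+2n$ independent symmetries, and only
projectively equivariant maps reach this bound (Theorem \ref{rigid}).

3. Among compact complex manifolds with ample canonical bundle, the quotients of
bounded symmetric domains are exactly those which have a holomorphic
quantization map (Theorem \ref{unif}).

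The first two results hold for all $\lambda,\mu\in\bbC$, and the third for all
$\lambda=\mu$. The first and the third make no assumption on the order of $Q$.

The closest precedent for the second result is the theorem of Lichnerowicz and
Gutt--Rawnsley \cite{gr} that a natural star-product determines a connection. It
concerns products which are bidifferential on the phase space, and therefore
misses the projectively equivariant map, whose symmetries preserve no
connection. The third result should be compared with the theorem of Kobayashi
and Ochiai \cite{ko}, which characterizes ball quotients by holomorphic
projective connections.

All three proofs rest on one obstruction, Proposition \ref{abel}, concerning
commuting symmetries.

\section{Quantization Maps and Their Symmetries}

Throughout, $M$ is connected and $n=\dim M$.

\subsection{Operators and symbols}

Let $\cF_\lambda$ be the space of complex $\lambda$-densities. A vector field
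$X$ acts on it by $L_X\phi=X(\phi)+\lambda\,\dv(X)\,\phi$. We write
$\cD^k_{\lambda,\mu}$ for the differential operators $\cF_\lambda\to\cF_\mu$ of
order at most $k$, and $\Pol_{\delta,k}$ for the symmetric contravariant
$k$-tensors with values in $\cF_\delta$. The Lie derivative on each of these
spaces is denoted by $L_X$.

A {\it quantization map} is a sequence of differential operators
$Q_k:\Pol_{\delta,k}\to\cD^k_{\lambda,\mu}$, $k\geq0$, such that $Q_k(T)$ has
principal symbol $T$. In local coordinates $z$ it is a finite sum
\begin{equation}\label{loc}
Q_k(T)\phi=T^{i_1\dots i_k}\p_{i_1}\cdots\p_{i_k}\phi+
\sum_{\alpha}\sum_{|\beta|<k}q_{\alpha\beta}(z)(\p^\alpha T)\,\p^\beta\phi,
\end{equation}
where the $q_{\alpha\beta}(z)$ are linear forms on $S^k\bbC^n$.

A {\it symmetry} of $Q$ is a vector field $X$ such that
$$
(L_XQ_k)(T):=L_X(Q_k(T))-Q_k(L_XT)
$$
vanishes for all $k$ and $T$. The symmetries form a Lie algebra $\aut(Q)$. The
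same definitions apply with holomorphic coefficients or with formal power
series.

\subsection{The order of a quantization map}\label{order}

The {\it total order} of the term $\p^\alpha T\,\p^\beta\phi$ is
$|\alpha|+|\beta|$. The first term of (\ref{loc}) has total order $k$. We say
that $Q$ has {\it minimal order} if, for every $k$, no term of $Q_k$ has larger
total order. This does not depend on the coordinates. The map defined by
symmetrized covariant derivatives has minimal order, and so do the projective,
conformal and Hermitian symmetric maps quoted in the Introduction.

A quantization map on $\bbC^n$ is {\it homogeneous} if its coefficients are
constant and all terms of $Q_k$ have total order $k$. Equivalently, the
translations and the Euler field $E=z^i\p_i$ are symmetries.

Let $Q$ have minimal order and let $p\in M$. The terms of $Q_k$ of total order
$k$ form a tensor field. Their values at $p$ define a homogeneous quantization
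map $Q^p$ on the complexified tangent space at $p$ (on the holomorphic tangent
space if $M$ is complex).

\section{Two Obstructions to Equivariance}

In this section $Q$ is a quantization map of arbitrary order. Its coefficients,
and those of all vector fields, belong to $\bbC[[z]]=\bbC[[z^1,\dots,z^n]]$.

\subsection{The transposed map}

For two series $\phi,\psi$, consider the differential operator
$T\mapsto\psi\,Q_k(T)\phi$ and apply its formal adjoint to $1$. The result is a
symmetric covariant $k$-tensor, that is, a function on the tangent bundle. It
depends on finitely many derivatives of $\phi(z_1)\psi(z_2)$ along the diagonal
$z_1=z_2$. The same formula therefore defines a function $Q_k^t(G)$ on the
tangent bundle for every series $G(z_1,z_2)$.

Denote by $X\oplus X$ the diagonal action of $X$ on such series, and by
$\dot X$ the lift of $X$ to the tangent bundle.

\begin{lem}\label{test}
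Let $X_1,\dots,X_m$ be divergence-free symmetries whose lifts $\dot X_j$ vanish
at a tangent vector $(0,V)$. Suppose that $G=\sum_j(X_j\oplus X_j)G_j$ vanishes
to order $k$ on the diagonal. Then the term of $G$ of degree $k$ in $z_1-z_2$
vanishes at $(0,V)$.
\end{lem}

\pf{Lemma \ref{test}} Only the first term of (\ref{loc}) contributes to
$Q_k^t(G)$, so $Q_k^t(G)$ is $k!$ times the term in question. On the other hand,
the adjoint of the equation $L_{X_j}Q_k=0$ is
$$
Q_k^t\big((X_j\oplus X_j)G_j\big)=\dot X_j\,Q_k^t(G_j),
$$
and the right-hand side vanishes at $(0,V)$. \eop

\subsection{Commuting symmetries}

\begin{pro}\label{abel}
Let $\fc$ be a finite-dimensional commutative Lie algebra of symmetries of $Q$.
Then the $1$-jets of the elements of a basis of $\fc$ are linearly independent
over $\bbC[[z]]$, and $\dim\fc\leq(n+1)^2/4$.
\end{pro}

The model case is the span of $\p_y$, $x\p_y$ and $X=x^2\p_y$. The lift $\dot X$
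vanishes on the whole tangent space at the origin. Moreover $(x_1-x_2)^3$ lies
in the ideal $(x_1^2,x_2^2)$ of $\bbC[x_1,x_2]$, hence in the image of
$X\oplus X$. This contradicts Lemma \ref{test}. We now construct such a function
in general.

\medskip
\pf{Proposition \ref{abel}}
{\it Passage to a general point.} Let $K$ be an algebraic closure of the field
of fractions of $\bbC[[z]]$. The Taylor expansion $f(z)\mapsto f(z+h)$ embeds
$\bbC[[z]]$ in $K[[h]]$ and commutes with derivatives. Apply it to $Q$ and to
$\fc$, and extend scalars to $K$. A basis of $\fc$ stays linearly independent,
by the Wronskian criterion, and Lemma \ref{test} holds over $K$. Every matrix
over $\bbC[[z]]$ now has its maximal rank at $h=0$. In particular all the jet
maps of $\fc$ have constant rank. We must show that the $1$-jet at $h=0$ is
injective on $\fc$.

Let $l$ be the rank of the values of $\fc$. Straightening $l$ commuting fields
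which are independent at the origin, we get coordinates
$(x^1,\dots,x^{n-l},y^1,\dots,y^l)$ in which every element of $\fc$ has the form
$$
f=\sum_{a=1}^lf^a(x)\,\p_{y^a}.
$$
These fields are divergence-free. Their $1$-jets lie in a space of dimension
$l(n-l+1)\leq(n+1)^2/4$, so the second assertion follows from the first.

Suppose that some $X\in\fc$ vanishes at the origin to order exactly $r\geq2$.
Let $(X_i)$ be a basis of $\fc$. By constancy of the rank, there are series
$c_i(x)$ with $\sum c_i(0)X_i=X$ and $\sum c_i\,\p^\alpha X_i=0$ for
$|\alpha|<r$. Differentiating, we see that $\sum\p_jc_i(0)X_i$ has the same
$(r-1)$-jet as $-\p_jX$. For a suitable $j$ it vanishes to order exactly $r-1$.
We may therefore assume that $r=2$, and that the component $X^1$ has a nonzero
Hessian at the origin.

\smallskip
{\it A relation on the tangent bundle.} Let $u$ and $w$ be the velocities of $x$
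and $y$. Then $\dot f=\sum f^a\p_{y^a}+\sum(\p_uf^a)\,\p_{w^a}$. Put
$$
\Phi(x,u)=\{f\in\fc:\ f(x)=0,\ \p_uf(x)=0\}.
$$
Choose a general vector $V=(v,w)\in K^n$. The linear equations defining $\Phi$
have constant rank at $(0,v)$, so $\Phi$ is a formal map to a Grassmannian. The
map $\Phi$ itself also has constant rank at $(0,v)$. Indeed, $\Phi$ is
intrinsic, and in the original coordinates both conditions ask that certain
nonzero elements of $\bbC[[z]][V]$ do not vanish at $V$. We also require
$\p_v^2X^1(0)\neq0$.

Let $\fl=\Phi(0,v)$; it contains $X$. In the ring $K[[x]][u]$, let $\fm$ be the
maximal ideal of $(0,v)$, and let $J$ be the ideal generated by the $f^a$ and
the $\p_uf^a$, $f\in\fl$. In the completion at $\fm$, the ideal $J$ defines the
fibre of $\Phi$ through $(0,v)$. By the constant rank theorem it is generated
there by part of a coordinate system, so that $J\cap\fm^2=\fm J$. Since
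$X^1\in J\cap\fm^2$, we have $X^1\in\fm J$ in the completion, and hence in the
local ring. This gives a relation
\begin{equation}\label{rel}
g\,X^1=\sum_j m_j\,\varphi_j+\sum_j m'_j\,\p_u\varphi_j ,
\qquad g\notin\fm,\quad m_j,m'_j\in\fm,
\end{equation}
in which the $\varphi_j(x)$ are components of elements of $\fl$. Take a linear
form $\ell$ with $\ell(v)=1$, replace $u$ by $u/\ell(u)$, and multiply by a
large power $\ell(u)^d$. We may then assume that $g$ and the $m_j$ are
homogeneous of degree $d$ in $u$, and the $m'_j$ of degree $d-1$.

\smallskip
{\it From tangents to chords.} Put $x_1=x+u$ and $x_2=x-u$. For any series
$\varphi(x)$, let $\varphi^\pm=\frac12(\varphi(x_1)\pm\varphi(x_2))$. Then
$$
\varphi^+=\varphi+\tfrac12\p_u^2\varphi+O(u^4),\qquad
\varphi^-=\p_u\varphi+\tfrac16\p_u^3\varphi+O(u^5).
$$
Consider
$$
G=g\,(X^1)^+-\sum_jm_j\,\varphi_j^+-\sum_jm'_j\,\varphi_j^- .
$$
By (\ref{rel}), $G$ vanishes to order $d+2$ on the diagonal. The $m_j$ and
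$m_j'$ vanish at $(0,v)$, so the term of degree $d+2$ takes at this point the
value $\frac12g(0,v)\,\p_v^2X^1(0)\neq0$.

However, $G$ is a sum of terms of the form
$$
A(x_1,x_2)\,f^a(x_i)=(f\oplus f)\big(A(x_1,x_2)\,y_i^a\big),
\qquad f\in\fl,\quad i=1,2,
$$
and $\dot f$ vanishes at $(0,V)$ for $f\in\fl$. This contradicts Lemma
\ref{test}. \eop

\subsection{Vector fields on the line}

The Lie algebra of vector fields on the line has no large commutative
subalgebra, so it needs a separate argument. We let the field depend
polynomially on the points at which it acts. A related device is used by Feigin,
Kanel-Belov and Khoroshkin \cite{fkk}.

\begin{pro}\label{line}
Let $x$ be a function and $D_0,\dots,D_r$ vector fields with $D_0(x)=1$. Then
the fields $X_f=\sum_{j=0}^rf^{(j)}(x)D_j$, $f\in\bbC[t]$, are not all
symmetries of $Q$.
\end{pro}

\pf{Proposition \ref{line}} Suppose that they are. A bidifferential operator
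$B(T,\phi)$ can be composed with a differential operator in three places: on
$T$, on $\phi$, and on the result. Number these places $0,1,2$. Operations in
different places commute. Let $x_i$ denote multiplication by $x$ in place $i$.
The Lie derivative along $X_f$ involves only the derivatives of $f$ of order
less than $N=r+2$. On bidifferential operators it has the form
$$
L_{X_f}=\sum_{i=0}^2\sum_{j<N}f^{(j)}(x_i)\,A_{ij},
$$
where $A_{ij}$ acts in place $i$ and does not depend on $f$. The operation
$A_{i0}$ is composition with $\pm L_{D_0}$, so $[A_{i0},x_i]=\pm1$.

Multiply the equations $L_{X_{t^s}}Q_k=0$ by polynomials in $x_0,x_1,x_2$ and
add them. For every $F\in\bbC[x_0,x_1,x_2][t]$ we obtain
$$
\sum_{i=0}^2\sum_{j<N}(\p_t^jF)(x_i)\,A_{ij}Q_k=0 .
$$
Fix $i$, put $\rho(t)=\prod_{j\neq i}(t-x_j)$ and $g_i=\rho(x_i)$, and take
$$
F=g_i^{N^2}-\big(g_i^N-\rho(t)^N\big)^N .
$$
This polynomial is congruent to $g_i^{N^2}$ modulo $(t-x_i)^N$, and it is
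divisible by $\rho(t)^N$. Hence $g_i^{N^2}A_{i0}Q_k=0$. It follows that
$B=A_{00}A_{10}A_{20}Q_k$ is annihilated by $g_i^{N^2+2}$ for $i=0,1,2$. The
three polynomials $g_i$ vanish together only where $x_0=x_1=x_2$. By the
Nullstellensatz, $(x_1-x_2)^eB=0$ for an integer $e$ independent of $k$.

Now $B(T,\cdot)=\pm L_{D_0}\circ Q_k(L_{D_0}T)\circ L_{D_0}$. Its symbol of
order $k+2$ takes the value $\pm(L_{D_0}T)(dx)$ on $dx$, and this is nonzero for
a suitable $T$. Since $x_1-x_2$ acts as the commutator with $x$, we get
$(x_1-x_2)^{k+2}B\neq0$. This is a contradiction for $k\geq e$. \eop

\section{Homogeneous Quantization Maps}

Let $Q$ be a homogeneous quantization map on $\bbC^n$. Its polynomial symmetries
form a graded Lie algebra $\fa=\bigoplus_{j\geq-1}\fa_j$, where the coefficients
of the fields in $\fa_j$ have degree $j+1$. We have $\fa_{-1}=\bbC^n$ and
$E\in\fa_0$.

\begin{pro}\label{graded}
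One has $\fa_j=0$ for $j\geq2$. The space $\fa_1$ is contained in a semisimple
graded subalgebra of $\fa$, and the divergence $\dv:\fa_1\to(\bbC^n)^*$ is
injective.
\end{pro}

\pf{Proposition \ref{graded}} We first show that $\dim\fa<\infty$. The graded
space $\fa$ is stable under the $\p_i$. It is therefore the space of polynomial
solutions of a homogeneous linear system with constant coefficients. Its graded
dual is the finitely generated $\bbC[\p]$-module defined by this system. If this
module is infinite-dimensional, its support contains a covector $\ell\neq0$, and
the system has a solution $e^{\ell}v$ with $0\neq v\in\bbC^n$. By homogeneity,
$\ell^jv\in\fa$ for all $j$. This contradicts Proposition \ref{abel} if
$\ell(v)=0$, and Proposition \ref{line} if $\ell(v)\neq0$.

Next, let $\fn$ be the largest nilpotent ideal of $\fa$, and suppose that it has
nonzero elements of positive degree. Let $\fn'$ be the last term of the lower
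central series of $\fn$ with this property. It is a graded ideal of $\fa$.
Taking brackets with constant fields, we find a nonzero $X\in\fn'$ of degree
$1$. Write $X(z)=z\cdot z$ for a commutative bilinear product on $\bbC^n$.

For $a\in\bbC^n$, the linear field $a\cdot z=\frac12[a,X]$ belongs to $\fn$. Its
bracket with $X$ is an element of degree $1$ of $[\fn,\fn']$, hence is zero.
This means that multiplication by $a$ is a derivation:
$$
a\cdot(b\cdot c)=b\cdot(c\cdot a)+c\cdot(a\cdot b).
$$
Together with its cyclic permutations, this identity shows that all triple
products vanish. The fields $z\cdot z$, $a\cdot z$ and $a\cdot b$ therefore span
a commutative subalgebra of $\fa$. For every point $p$, this subalgebra contains
the nonzero field $(z-p)\cdot(z-p)$, whose $1$-jet vanishes at $p$. This
contradicts Proposition \ref{abel}.

So $\fn$ has no elements of positive degree. Neither has the radical of $\fa$,
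because $\mathrm{ad}\,E$ maps the radical into $\fn$. By Mostow's theorem
\cite{mos}, there is a Levi subalgebra $\fs$ stable under the semisimple
derivation $\mathrm{ad}\,E$. Then $\fa_j=\fs_j$ for $j\geq1$. The Killing form
of $\fs$ pairs $\fs_j$ with $\fs_{-j}$, so $\fa_j=0$ for $j\geq2$.

Finally, let $0\neq e\in\fs_1$. By the graded Jacobson--Morozov theorem, $e$
belongs to an $\Sl_2$-triple $(e,h,f)$ with $h\in\fs_0$ and $f\in\fs_{-1}$. The
space $\fa_{-1}$ is annihilated by $\mathrm{ad}\,f$, so the eigenvalues of
$\mathrm{ad}\,h$ on it are nonpositive. One of them is $-2$, so the trace is
nonzero. Thus $0\neq\dv h=-f(\dv e)$, and $\dv e\neq0$. \eop

\begin{rmk}{\rm
When $\fa$ is finite-dimensional and $\fa_0$ acts irreducibly on $\bbC^n$, the
conclusion follows from the classical theory of Kobayashi and Nagano \cite{kn}.
Here no irreducibility is assumed. Thus the nonlinear symmetries of a
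homogeneous quantization map always come from a semisimple algebra
$\fs_{-1}\oplus\fs_0\oplus\fs_1$, that is, from a Hermitian symmetric space.}
\end{rmk}

\section{Main Theorems}

We begin with quantization maps of arbitrary order.

\begin{thm}\label{finite}
Let $Q$ be a quantization map on $M$. If the symmetries of $Q$ span every
tangent space, then $\aut(Q)$ is finite-dimensional.
\end{thm}

We use Guillemin's structure theorem \cite{gui}. A closed transitive Lie algebra
$\fg$ of complex formal vector fields has a finite chain of closed ideals, from
$0$ to $\fg$, in which each quotient $I/I'$ is of one of two kinds. Either it is
commutative, or it is a minimal closed ideal of $\fg/I'$ isomorphic to
$S\,\widehat\otimes\,\bbC[[t_1,\dots,t_m]]$, with $m\geq0$ and $S$ simple. By
Cartan's classification, $S$ is finite-dimensional or is an algebra of all,
divergence-free, Hamiltonian or contact formal vector fields.

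We write $W_1=\bbC[[t]]\p_t$. Its continuous derivations are inner, and its
continuous central extensions split (see \cite{fuk}).

\medskip
\pf{Theorem \ref{finite}} Fix $p\in M$. Let $\fg$ be the Lie algebra of complex
formal symmetries of the Taylor series of $Q$ at $p$. It is closed and
transitive. Suppose that it is infinite-dimensional.

In Guillemin's chain, take consecutive ideals $I'\subset I$ with
$\dim I'<\infty=\dim I$. The centralizer $Z$ of $I'$ in $I$ is a closed ideal of
$\fg$ of finite codimension in $I$. It is a central extension of its image
$\bar Z\subset I/I'$ by a finite-dimensional space.

The algebra $\bar Z$ has no infinite-dimensional commutative subalgebra. For on
the preimage of such a subalgebra, the bracket would take values in a
finite-dimensional space. One could then choose successively any number of
independent commuting elements, contrary to Proposition \ref{abel}.

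It follows that $I/I'$ is not commutative, and that $\bar Z=I/I'$ by minimality.
It also follows that $m=0$, since the multiples of one element of $S$ commute.
The Cartan algebras other than $W_1$ are excluded as well: they contain the
commuting fields $f(z^1)\p_2$ or, in the contact case, the commuting fields whose
Hamiltonians are functions of one position coordinate. Hence $\bar Z\cong W_1$.
The extension splits, so $W=[Z,Z]\cong W_1$ is a closed ideal of $\fg$. Its
derivations being inner, $\fg=W\oplus\fz$, where $\fz$ is the centralizer of $W$.

Let $X_f\in W$ correspond to $f(t)\p_t$, and let $\fh\subset\fg$ be the isotropy
subalgebra. As $\fh$ contains no nonzero ideal of $\fg$, the intersection
$\fh\cap W$ is a proper open subalgebra of $W$. It contains all $X_f$ with
$t^{r+1}\mid f$, for some $r$. Its normalizer in $W$ is open, and is proper
because $W$ is simple. A proper open subalgebra of $W$ lies in
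$W^0=\{X_f:f(0)=0\}$, since brackets with a nonvanishing field lower the order
of vanishing. Therefore $\fh\subset W^0\oplus\fz$. The formal homogeneous space
$\fg/\fh$ thus fibres over the formal line $W/W^0$ (see \cite{gs}). In other
words, there is a formal function $x$ with
$$
x(0)=0,\qquad X_f(x)=f(x),\qquad \fz(x)=0 .
$$

For a polynomial $F=\sum F_i(x)t^i$, put $X_F=\sum F_i(x)X_{t^i}$. These fields
commute with $\fz$. For $f\in\bbC[t]$ we have $[X_f,X_F]=X_{\tilde F}$, where
$$
\tilde F=f(t)\,\p_tF+f(x)\,\p_xF-f'(t)\,F .
$$
If $(t-x)^{r+1}$ divides $F$, it divides $\tilde F$, and $X_F$ vanishes at the
origin. By transitivity, all these $X_F$ are zero. Taylor's formula now gives
$X_f=\sum_{j\leq r}f^{(j)}(x)D_j$ with $D_j=X_{(t-x)^j}/j!$. This contradicts
Proposition \ref{line}. Hence $\dim\fg<\infty$.

It remains to show that a symmetry $X$ which is flat at $p$ is zero. Let
$Y\in\aut(Q)$ have local flow $\varphi_s$. The Taylor series $A(s)$ of
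$\varphi_s^*X$ at $p$ lies in the finite-dimensional space $\fg$, and it
satisfies the linear equation $A'=[Y,A]$ with $A(0)=0$. So $X$ is flat along the
trajectory of $Y$ through $p$. By transitivity, the set of points at which $X$
is flat is open. It is also closed, so $X=0$. \eop

For maps of minimal order, transitivity is not needed and the bound is sharp.

\begin{thm}\label{rigid}
Let $Q$ be a quantization map of minimal order on $M$, and let $p\in M$.

1. A symmetry $X$ is determined by its $1$-jet at $p$ together with the
differential of $\dv X$ at $p$, computed in any chart. In particular,
$$
\dim\aut(Q)\leq n^2+2n .
$$

2. If equality holds, then $M$ carries a flat projective structure whose
infinitesimal automorphisms are the symmetries of $Q$. For nonresonant $\delta$,
for instance $\delta=0$, the map $Q$ is the projectively equivariant
quantization of {\rm\cite{lo,lec}}.
\end{thm}

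\pf{Theorem \ref{rigid}} Let $\fa(p)$ be the algebra of polynomial symmetries of
$Q^p$. The expression $(L_XQ_k)(T)\phi$ has total order at most $k+1$ in
$(X,T,\phi)$. Its part of total order $k+1$, with coefficients evaluated at $p$,
is $(L_XQ_k^p)(T)\phi$. The coefficient of $\p^\alpha T\,\p^\beta\phi$ is thus a
linear equation for $X$ of order at most $m=k+1-|\alpha|-|\beta|$. The parts of
order $m$ of these equations, taken at $p$, are the equations defining $\fa(p)$.
We draw two consequences.

First, the lowest nonzero Taylor term at $p$ of a symmetry belongs to $\fa(p)$.

Secondly, take the equations with $m\leq3$ and all their derivatives of order
$3-m$. We get a third-order system whose symbol at $p$ has kernel $\fa_2(p)$.
This kernel is zero by Proposition \ref{graded}. Finitely many of the equations
already have an injective symbol at $p$, hence near $p$. There, the third
derivatives of a symmetry are linear functions of its $2$-jet, with smooth
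coefficients. This holds near every point, so the $2$-jet of a symmetry obeys a
linear ordinary differential equation along any curve. A symmetry whose $2$-jet
vanishes at $p$ is therefore zero.

Now suppose that the $1$-jet of $X$ and the differential of $\dv X$ vanish at
$p$. The quadratic term of $X$ is a divergence-free element of $\fa_1(p)$. It is
zero by Proposition \ref{graded}, so $X=0$. This proves part 1.

Suppose that $\fg=\aut(Q)$ has dimension $n^2+2n$. At any point $p$, the lowest
Taylor terms of its elements then include all constant fields and all linear
fields. The quadratic ones form a $\mathrm{gl}_n$-module isomorphic to
$(\bbR^n)^*$. The only such module of quadratic fields is
$\{\ell(z)E:\ell\in(\bbR^n)^*\}$. So the graded algebra of $\fg$, filtered by
the order of vanishing at $p$, is the projective algebra $\Sl_{n+1}(\bbR)$.

Choose an element of $\fg$ whose lowest term at $p$ is $E$. Its eigenspaces for
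the eigenvalues $-1,0,1$ split the filtration. Hence $\fg\cong\Sl_{n+1}(\bbR)$,
and the isotropy subalgebra at $p$ corresponds to that of a point of $\bbR P^n$.
A transitive action is determined locally by its isotropy subalgebra. So $M$ is
covered by charts which carry $\fg$ to the projective algebra. The changes of
charts normalize this algebra, hence are projective. The last assertion is the
uniqueness theorem of \cite{lo,lec}. \eop

\begin{rmk}{\rm
1. The bound is reached on $\bbR^n$ by the map of \cite{lo}. The bound in
Proposition \ref{abel} is sharp too: the fields $\p_{y^a}$ and $x^i\p_{y^a}$
commute and preserve the map given by the first term of (\ref{loc}).

2. Symbols of degree at most two would not suffice. All divergence-free fields
preserve the second-order map $T\mapsto\p_i\circ T^{ij}\circ\p_j$.}
\end{rmk}

We turn to complex manifolds and take $\lambda=\mu$. The sheaf
$\cD_{\lambda,\lambda}$ of holomorphic operators is globally defined for every
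$\lambda\in\bbC$. There are no holomorphic partitions of unity, and the mere
existence of a quantization map now restricts $M$.

\begin{thm}\label{unif}
Let $M$ be a compact complex manifold and let $\lambda=\mu$.

1. If $M$ has a K\"ahler--Einstein metric, then it admits a holomorphic
quantization map of minimal order if and only if this metric is locally
symmetric.

2. If the canonical bundle of $M$ is ample, then $M$ admits a holomorphic
quantization map, of any order, if and only if its universal cover is a bounded
symmetric domain.
\end{thm}

We use Bochner's principle in the following form \cite{kob}. On a compact
K\"ahler--Einstein manifold, a holomorphic tensor field with $a$ contravariant
and $b$ covariant indices is parallel if $a=b$. It is zero if $a>b$ and the
Ricci curvature is negative.

\medskip
\pf{Theorem \ref{unif}} {\it Necessity in part 1.} Let $Q$ have minimal order,
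and let $TM$ be the holomorphic tangent bundle. The coefficients of $Q_k^p$ form
holomorphic tensor fields with $k$ indices of each kind, so they are parallel.
Consequently the spaces $\fa_1(p)$ form a parallel subbundle $\fa_1$ of
$S^2T^*M\otimes TM$.

For a quadratic vector field $Z$ on $T_pM$, let $\sigma_k(Z)$ be the value of
$L_ZQ_k^p$ at the origin. It is a bidifferential expression of total order
$k-1$. Thus $\sigma_k$ is a parallel map from $S^2T^*M\otimes TM$ to a tensor
bundle.

Let $b_k(p)$ be the part of $Q_k$ of total order $k-1$ at $p$, computed in
holomorphic coordinates whose Christoffel symbols vanish at $p$. By homogeneity,
a change of coordinates $z\mapsto z+Z(z)+O(z^3)$ alters this part by
$\pm\sigma_k(Z)$, with a universal sign. Hence $b_k$ is a well-defined smooth
tensor field. In a fixed holomorphic chart with Christoffel symbols $\Gamma$, it
is the sum of a holomorphic term and $\pm\frac12\sigma_k(\Gamma)$. Therefore
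\begin{equation}\label{dbar}
\bar\p b_k=\pm\tfrac12\,\sigma_k(R).
\end{equation}
Here $R=\bar\p\Gamma$ is, up to sign, the curvature tensor, viewed as a
$(0,1)$-form with values in $S^2T^*M\otimes TM$.

By the second Bianchi identity, $\bar\p^*R$ is, up to sign, a covariant
derivative of the Ricci tensor. It vanishes because the metric is Einstein.
Since $\sigma_k$ is parallel, $\bar\p^*\sigma_k(R)=0$. Integrating
(\ref{dbar}) against $\sigma_k(R)$ gives $\sigma_k(R)=0$ for all $k$.

Fix $p$ and $v\in T_pM$, and put $Z=R(\bar v)$. We have shown that the
coefficients of $L_ZQ_k^p$ vanish at the origin. Their derivatives along a
constant field $w$ are the coefficients of $L_{[w,Z]}Q_k^p$. The linear field
$[w,Z]$ is a multiple of the curvature endomorphism in the directions $w$ and
$\bar v$, and this endomorphism annihilates every parallel tensor. So these
derivatives vanish too, and $Z\in\fa_1(p)$.

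Thus $R$ takes its values in the parallel subbundle $\fa_1$, and so does
$\nabla R$. The divergence of these values is a multiple of the covariant
derivative of the Ricci tensor, which is zero. By Proposition \ref{graded},
$\nabla R=0$.

\smallskip
{\it Sufficiency in part 1.} This direction is essentially known
\cite{bm2,cs}, and we recall a construction. If $M$ is flat, its connection is
holomorphic, and symmetrized covariant derivatives give the required map.
Otherwise $M$ has an atlas with values in a compact Hermitian symmetric space
$N$, whose changes of charts are restrictions of holomorphic automorphisms of
$N$. It is enough to find a quantization map on $N$ invariant under these
automorphisms.

Let $\fs=\fs_{-1}\oplus\fs_0\oplus\fs_1$ be the algebra of holomorphic vector
fields on $N$. Let $U\subset S^k\fs$ be the submodule generated by
$S^k\fs_{-1}$. Since $\fs_{-1}$ is commutative, $U/\fs_1U=S^k\fs_{-1}$. The
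Bernstein--Gelfand--Gelfand splitting operator in degree zero \cite{css} is
therefore a canonical differential operator $T\mapsto\tilde T$, from symbols to
$U$-valued functions, such that $\tilde T(p)$ projects to $T(p)$. Symmetrize
$\tilde T(p)$ into the enveloping algebra of $\fs$, let it act on $\phi$ by Lie
derivatives, and define $Q_k(T)\phi(p)$ to be the value of the result at $p$.
This is an invariant quantization map. It is homogeneous in the standard affine
charts of $N$, so it has minimal order.

\smallskip
{\it Part 2.} By the Aubin--Yau theorem \cite{yau}, $M$ has a K\"ahler--Einstein
metric of negative Ricci curvature. Let $d$ be the largest total order which
occurs in $Q_k$; it is finite by compactness. The terms of total order $d$ form
holomorphic tensor fields with $d$ contravariant and $k$ covariant indices. By
Bochner's principle, $d=k$. So every holomorphic quantization map on $M$ has
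minimal order.

If such a map exists, the metric is locally symmetric by part 1. The universal
cover is then a Hermitian symmetric space of noncompact type, that is, a bounded
symmetric domain. Conversely, the Bergman metric of such a domain descends to a
locally symmetric K\"ahler--Einstein metric on $M$, and part 1 applies. \eop

\begin{rmk}{\rm
A smooth hypersurface of degree at least $n+3$ in $\bbC P^{n+1}$, $n\geq2$, is
simply connected and has ample canonical bundle. It therefore has no holomorphic
quantization map. A K3 surface has none of minimal order.}
\end{rmk}

Two questions are left open. We have proved the bound $n^2+2n$ only for maps of
minimal order, and we do not know whether it holds for all quantization maps.
Nor do we know whether transitivity can be dropped from Theorem \ref{finite}.

\end{document}
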